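\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=1.3in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\referenza}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem \referenza}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary \referenza}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\ChYa}{\mathcal{C}h\mathcal{Y}a}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\hat r}

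\title{On the Chern-Yamabe problem for generic conformal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Chern-Yamabe conjecture predicts a metric of constant Chern scalar curvature in each Hermitian conformal class of a compact complex manifold. It holds when the Gauduchon degree is non-positive, and a counterexample of positive degree was recently found on a Hopf surface. We prove that it is nevertheless generically true on every compact complex manifold: it holds on a set of classes which is open in the uniform topology and dense in the $\CC^{0,\alpha}$ topology for every $\alpha<1$. In positive degree, the same is true with any prescribed lower bound on the number of inequivalent solutions. Finally, we show that the range of exponents is optimal, since density fails in the Lipschitz topology.
\end{abstract}

\maketitle

\section*{Introduction}

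This note deals with the case of the Chern-Yamabe problem in which the expected curvature is positive. We prove that, on every compact complex manifold, the problem has a solution for an open and dense set of conformal classes, and we locate the regularity at which density breaks down.

\medskip

Throughout, $X$ is a compact connected complex manifold of complex dimension $n\geq2$, and $\CC^H_X$ is the set of conformal classes of smooth Hermitian metrics on $X$. For such a class $\{\omega\}$, let $\ChYa(X,\{\omega\})$ be the set of its metrics of constant Chern scalar curvature, modulo scalings and conformal biholomorphisms. D.~Angella, S.~Calamai and C.~Spotti conjectured in \cite{acs} that this set is never empty. The constant has the sign of the Gauduchon degree $\Gamma_X(\{\omega\})$, and they proved that $\ChYa(X,\{\omega\})$ is a point when $\Gamma_X(\{\omega\})\leq0$.

On the set $\CC^+_X$ of classes of positive degree, the problem amounts to the equation
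$$ \Delta^{Ch}_\omega u+\tfrac2n S^{Ch}(\omega)=e^u . $$
It is supercritical, because the real dimension is at least four, and in general it is not variational. The existence results known to us are either perturbative \cite[\S5]{acs}, \cite{fusi}, or based on symmetries \cite{koca-lejmi}. See \cite{calamai-zou,lejmi-maalaoui} for the associated functional and flow, and \cite{angella} for a survey. Very recently, J.~Chen and J.~Wang \cite{chen-wang} disproved the conjecture. On a suitable Hopf surface they exhibit a class whose symmetries reduce the problem to an ordinary differential equation with no admissible solution. They also ask for a geometric criterion for non-existence.

\medskip

It remains to understand whether the typical class is solvable or not. If conformal classes are represented by metrics with a fixed volume form, then the equation contains no derivative of the metric. The H\"older topologies on $\CC^H_X$ are therefore the ones that Schauder theory attaches to the problem. Our main result is the following.

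\renewcommand{\referenza}{\ref{thm:generic}}
\begin{thm*}
Let $X$ be any compact connected complex manifold of dimension $n\geq2$.
\begin{enumerate}
\item The Chern-Yamabe conjecture holds on a subset of $\CC^H_X$ which is $\CC^0$-open, and $\CC^{0,\alpha}$-dense for every $\alpha\in(0,1)$.
\item For every $k\geq1$, the set $\ChYa(X,\{\omega\})$ has at least $k$ points for all $\{\omega\}$ in a $\CC^0$-open subset of $\CC^+_X$ which is $\CC^{0,\alpha}$-dense in $\CC^+_X$ for every $\alpha\in(0,1)$.
\end{enumerate}
\end{thm*}

No assumption is made on the complex structure or on the size of the degree. The approximating classes and the solutions are smooth. Moreover, the perturbation can be confined to any given ball, with bounded first derivatives, see Theorem \ref{thm:local}. In particular, a criterion for non-existence cannot be stable under H\"older-small perturbations, nor can it depend only on the conformal class outside a ball.

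We also obtain a converse to the theorem of \cite{acs}.

\renewcommand{\referenza}{\ref{cor:psef}}
\begin{cor*}
The following are equivalent: the canonical bundle $K_X$ is pseudo-effective; $\ChYa(X,\{\omega\})$ is a point for every class; the cardinality of $\ChYa(X,\{\omega\})$ has a finite bound independent of the class.
\end{cor*}

The restriction $\alpha<1$ cannot be removed. (On smooth classes, the Lipschitz and the $\CC^1$ topologies agree.)

\renewcommand{\referenza}{\ref{thm:sharp}}
\begin{thm*}
Let $n\geq3$, and let $Z$ be a compact complex curve of genus at least $2$. On $X=\CP^{n-1}\times Z$ there is a non-empty $\CC^1$-open set of conformal classes containing no metric of constant Chern scalar curvature.
\end{thm*}

We do not know whether such an open set exists on some surface. The statement on the number of solutions, however, is sharp in every dimension, see Proposition \ref{prop:unique}.

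\medskip

Our solutions concentrate along a real submanifold $\Sigma$ of codimension two. On the normal planes they resemble the spherical solution of the Liouville equation. In the usual constructions of this kind, see, e.g., \cite{mahmoudi-malchiodi,badran-delpino}, the submanifold has to be minimal and non-degenerate. Here $\Sigma$ is subject only to soft conditions: it has trivial normal bundle, area $\Gamma_X(\{\omega\})/4\pi n$, and no complex tangent space. The last condition makes the trace-free part of the Chern-Ricci form very large near $\Sigma$. The error of an approximate solution can then be removed by a small pointwise change of the conformal class. Regarding the coefficients as unknowns is a familiar device for underdetermined equations, compare \cite{gromov}. Since the correction has to compensate for the mean curvature of $\Sigma$, it is bounded, but not small, in the Lipschitz norm.

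For Theorem \ref{thm:sharp} we combine a Pohozaev identity with a monotonicity formula. Such formulas, and the related small-energy regularity for $-\Delta u=e^u$, are studied in \cite{dalio,dalio-hyder,fwww}. We prove the estimates that we need for Lipschitz coefficients.

\medskip

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:conc} contains the construction of the concentrating solutions. In Section \ref{sec:generic} we make them stable under perturbation and prove the main theorem. Section \ref{sec:sharp} concerns the Lipschitz topology, and relies on local estimates proved in Appendix \ref{app:local}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Chern scalar curvature and Gauduchon degree}
For a volume form $\Omega$, put $\Ric(\Omega):=-\ddb\log\Omega$. For a Hermitian metric $\omega$, put
$$ S^{Ch}(\omega):=\tr_\omega\Ric(\omega^n),\qquad \Delta^{Ch}_\omega f:=-2\tr_\omega\ddb f . $$
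The operator $\Delta^{Ch}_\omega$ differs from the non-negative Riemannian Laplacian by a vector field, which is divergence-free when $\omega$ is Gauduchon, that is, $\partial\overline\partial\omega^{n-1}=0$. By \cite{gauduchon}, each conformal class contains a unique Gauduchon metric $\eta$ of volume $1$. The degree of the class is $\Gamma_X(\{\omega\}):=\int_XS^{Ch}(\eta)\,d\mu_\eta$.

It follows that each $\omega$ has a smooth positive \emph{invariant measure} $\nu$, unique up to a factor, such that $\Delta^{Ch}_\omega f=F$ is solvable if and only if $\int F\,d\nu=0$. For $\eta$ it is $\mu_\eta$. The degree has the sign of $\int S^{Ch}(\omega)\,d\nu$. By the chain rule, for any locally Lipschitz $\Phi\colon\R\to\R$,
\begin{equation}\label{eq:chain}
\int_X\Phi'(f)\,|df|_\omega^2\,d\nu=\int_X\Phi(f)\,\Delta^{Ch}_\omega f\,d\nu .
\end{equation}

\begin{thm}[{\cite[Theorems 3.1 and 4.1]{acs}}]\label{thm:acs}
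If $\Gamma_X(\{\omega\})\leq0$, then $\{\omega\}$ contains a metric of constant Chern scalar curvature, unique up to scaling. The constant has the sign of the degree.
\end{thm}

\subsection{The equation and the topologies}
Fix a volume form $\Omega$. Each class has a unique representative with $\omega^n=\Omega$. The $\CC^0$, $\CC^{0,\alpha}$ and $\CC^1$ topologies on $\CC^H_X$ are defined through these representatives, and do not depend on $\Omega$. For a function $u$, set
$$ \rho_u:=\tfrac2n\Ric(e^{nu}\Omega)=\tfrac2n\Ric(\Omega)-2\ddb u . $$
This closed form does not involve $\omega$. If $\omega^n=\Omega$, then $S^{Ch}(e^u\omega)=\frac n2e^{-u}\tr_\omega\rho_u$. Hence $e^u\omega$ has Chern scalar curvature $n/2$ if and only if
\begin{equation}\label{eq:cy}\tag{ChYa}
\tr_\omega\rho_u=e^u,\qquad\text{that is,}\qquad\Delta^{Ch}_\omega u+s=e^u,\quad s:=\tfrac2nS^{Ch}(\omega).
\end{equation}
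We then call $u$ a \emph{solution for $\omega$}, and $\int_Xe^{nu}\Omega$ its \emph{volume}. Solutions can only exist in positive degree. There they correspond to the metrics of constant Chern scalar curvature up to scaling. Solutions with different volumes give different points of $\ChYa(X,\{\omega\})$.

A solution is \emph{non-degenerate} if the index zero operator $\Delta^{Ch}_\omega-e^u$ is injective.

\begin{lem}\label{lem:stable}
Let $u$ be a non-degenerate solution for $\omega$. Every smooth $\omega'$ with volume form $\Omega$ and sufficiently $\CC^0$-close to $\omega$ has a non-degenerate solution $u'$, and $u'\to u$ uniformly as $\omega'\to\omega$.
\end{lem}

\begin{proof}
For $p>2n$, the map $(\omega',u')\mapsto\tr_{\omega'}\rho_{u'}-e^{u'}$ is continuously differentiable from an open subset of $\CC^0\times W^{2,p}$ to $L^p$. Apply the implicit function theorem and elliptic regularity.
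\end{proof}

\subsection{Planes which are not complex}
The next lemma is where we use that $n\geq2$.

\begin{lem}\label{lem:linear}
Let $\xi_1,\xi_2$ be $\omega$-orthonormal real covectors at a point, with $\xi_1^{1,0}\wedge\xi_2^{1,0}\neq0$. For a real symmetric $2\times2$ matrix $M$, put $\beta_M:=\sum M_{ab}\,i\,\xi_a^{1,0}\wedge\xi_b^{0,1}$. Then $\beta_M$ has as many positive and as many negative eigenvalues as $M$. It is a multiple of $\omega$ only if $M$ is a multiple of the identity.
\end{lem}

\begin{proof}
The first claim follows by completing the $\xi_a^{1,0}$ to a basis. Suppose that $\beta_M=c\,\omega$. If $c=0$, then $M=0$. Otherwise $n=2$, and the Hermitian Gram matrix of the $\xi_a^{1,0}$ is a real multiple of $M^{-1}$, hence real. Its real part is proportional to the Gram matrix of the $\xi_a$, which is the identity.
\end{proof}

From now on, $\chi\colon[0,\infty)\to[0,1]$ is a smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

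\section{Solutions concentrating along a submanifold}\label{sec:conc}

\begin{thm}\label{thm:conc}
Let $\eta$ be the Gauduchon metric of volume $1$ in a class of degree $\Gamma>0$, and take $\Omega=\eta^n$. Let $\Sigma\subset X$ be a closed real submanifold of codimension $2$, possibly disconnected, with trivial normal bundle, such that
\begin{equation}\label{eq:sigma}
T_x\Sigma\neq JT_x\Sigma\ \text{ for all }x\in\Sigma,\qquad4\pi n\operatorname{Area}_\eta(\Sigma)=\Gamma .
\end{equation}
Let $r$ be the distance from $\Sigma$. There is a constant $C$ with the following property. For every small $\tau>0$ there are smooth Hermitian metrics $\omega$ with $\omega^n=\Omega$, and solutions $u$ for $\omega$ of arbitrarily large volume, such that:
\begin{itemize}
\item $\omega=\eta$ on $\{r\geq\tau\}$;
\item $|\omega-\eta|\leq C\tau$ and $|\nabla(\omega-\eta)|\leq C$;
\item $\rho_u$ has both a positive and a negative eigenvalue on $\{\tau/2<r<\tau\}$.
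\end{itemize}
\end{thm}

\begin{proof}
Write $L:=\Delta^{Ch}_\eta$ and $s:=\frac2nS^{Ch}(\eta)$. Integrals are taken with respect to $\mu_\eta$. An orthonormal normal frame gives Fermi coordinates $(\sigma,y)\in\Sigma\times\R^2$ on a tube $\{r<r_0\}$, with $r=|y|$ and $r_0<1$. Along $\Sigma$, the covectors $dy_1,dy_2$ are orthonormal and orthogonal to the $d\sigma$'s, and $\partial y_1\wedge\partial y_2\neq0$ by \eqref{eq:sigma}. Thus
\begin{equation}\label{eq:fermi}
L=-\partial_{y_1}^2-\partial_{y_2}^2+\left(\text{a combination of }y\,\partial_y^2,\ y\,\partial_y\partial_\sigma,\ \partial_y,\ \partial_\sigma^2,\ \partial_\sigma\right)
\end{equation}
with smooth coefficients. There will be two small parameters. We choose $\tau$ first, and then $\eps$ small in terms of $\tau$. Constants $C$ depend on neither.

\medskip

We start with a \textbf{function with a logarithmic pole along $\Sigma$}. Let $G:=-4\chi(r/r_0)\log r$, and let $F:=LG$ on $X\setminus\Sigma$. By \eqref{eq:fermi}, $|\nabla^jF|\leq C_jr^{-1-j}$. Integrate over $\{r>t\}$, use that $\eta$ is Gauduchon, and let $t\to0$. This gives $\int F=-8\pi\operatorname{Area}(\Sigma)$. By \eqref{eq:sigma}, therefore, $\int(F+s)=0$.

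Put $\chi_\tau:=\chi(r/\tau)$ and $c_\tau:=\int\chi_\tau(F+s)\big/\int\chi_\tau$, so that $|c_\tau|\leq C/\tau$. The smooth function $f_\tau:=-(1-\chi_\tau)(F+s)-c_\tau\chi_\tau$ has integral zero, and $|\nabla^jf_\tau|\leq C_j\max(r,\tau)^{-1-j}$. Solve $Lw=f_\tau$.

The gradient of the Green function of $L$ is bounded by $C\operatorname{dist}^{1-2n}$. The integral of $|f_\tau|$ over a ball of radius $t$ is at most $Ct^{2n}/\max(t,\tau)$. Summing over dyadic radii, we get $|\nabla w|\leq C|\log\tau|$. Schauder estimates on balls of radius $\tau$ then give
\begin{equation}\label{eq:w}
|\nabla^jw|\leq C|\log\tau|\,\tau^{1-j},\qquad1\leq j\leq4 .
\end{equation}

\medskip

Next we \textbf{solve the equation outside the tube $\{r<\tau\}$}. The map $(v,c)\mapsto Lv+c\chi_\tau$ is an isomorphism between H\"older spaces, if $v$ has mean zero and $c\in\R$. By the implicit function theorem, for small $\eps$ there are a smooth $v$ and a constant $c$ such that
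$$ Lv+c\chi_\tau=\eps^2(1-\chi_\tau)\,e^{G+w+v} . $$
For fixed $\tau$, the constant $c$ and each $\CC^j$ norm of $v$ are bounded by a multiple of $\eps^2$. On $X\setminus\Sigma$, the function $u_e:=2\log\eps+G+w+v$ satisfies
\begin{equation}\label{eq:ext}
Lu_e+s=(1-\chi_\tau)e^{u_e}+\chi_\tau(F+s-c_\tau-c).
\end{equation}
In particular, it solves \eqref{eq:cy} on $\{r\geq\tau\}$.

\medskip

We now \textbf{replace the pole by a bubble}. Let $H(\sigma)+\ell(\sigma,y)$, with $\ell$ linear in $y$, be the first order Taylor polynomial of $w$ in $y$. Define $\delta=\delta(\sigma)>0$ and $\hr$ by
$$ 8\delta^2=\eps^2e^{H},\qquad\hr^2=\delta^2+r^2 . $$
Let $\zeta:=1-\chi(2\log r/\log\eps)$. Then $\zeta=1$ for $r\leq\eps^{1/2}$, and $\zeta=0$ for $r\geq\eps^{1/4}$. Also $|\nabla^j\zeta|\leq C_jr^{-j}/|\log\eps|$ for $j\geq1$. Set
$$ u_0:=u_e-2\chi_\tau\log(1+\delta^2/r^2)-\zeta\ell . $$
For $r\leq\tau/2$ we have
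\begin{equation}\label{eq:inner}
u_0=2\log\eps-2\log\hr^2+w+v-\zeta\ell=\log\frac{8\delta^2}{\hr^4}+q,\qquad q:=w-H-\zeta\ell+v .
\end{equation}
So $u_0$ is smooth on $X$.

On $\{r\leq\tau\}$, we write $f=O(h)$ if $|\nabla^jf|\leq Ch\,\hr^{-j}$ for $j\leq2$. We write $O_\tau(h)$ if the constant is allowed to depend on $\tau$. A term $O_\tau(h)$ multiplied by a number that tends to zero with $\eps$ is $O(h)$. All the derivatives of $\delta$ are bounded by $\tau$-dependent multiples of $\delta$. We claim that
\begin{align}
E_0&:=Lu_0+s-e^{u_0}=O(\hr^{-1}),\label{eq:error}\\
\hr^2\rho_{u_0}&=2\beta_M+O(\tau|\log\tau|),\qquad M:=4I-8\,\frac{y\otimes y}{\hr^2},\label{eq:hessian}
\end{align}
where $\beta_M=\sum M_{ab}\,i\,\partial y_a\wedge\overline\partial y_b$.

For $\tau/2\leq r\leq\tau$, \eqref{eq:ext} gives $E_0=\chi_\tau(F+s-c_\tau)+O_\tau(\eps^2)$, whence \eqref{eq:error}. For $r\leq\tau/2$ we use \eqref{eq:inner}. The Hessian of $-2\log\hr^2$ in the variables $y$ is $-\hr^{-2}M$, and $\hr^{-2}\tr M=8\delta^2/\hr^4$. Hence, by \eqref{eq:fermi},
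\begin{align*}
L(-2\log\hr^2)&=8\delta^2/\hr^4+O(\hr^{-1})+O_\tau(\delta^2\hr^{-2}),\\
L(w+v)+s&=s-c_\tau-c=O(\tau^{-1}),\\
L(\zeta\ell)&=O_\tau\big((\eps^{1/4}+|\log\eps|^{-1})\,\hr^{-1}\big).
\end{align*}
Moreover, $q=O_\tau(\hr^2)$ for $r\leq\eps^{1/2}$, and $q=O_\tau(\hr)$ for $r\geq\eps^{1/2}$. In both regions,
$$ e^{u_0}=8\delta^2/\hr^4+O_\tau(\eps\,\hr^{-1}). $$
As $\delta^2\hr^{-2}\leq\delta\hr^{-1}$ and $\hr\leq2\tau$, this proves \eqref{eq:error}.

As for \eqref{eq:hessian}, we have
$$ -2\ddb(-2\log\hr^2)=2\hr^{-2}\beta_M+O(\hr^{-1})+O_\tau(\delta\hr^{-2}). $$
By \eqref{eq:w}, $\hr^2\ddb w=O(\tau|\log\tau|)$. The term $\Ric(\Omega)$ contributes $O(\tau^2)$ to $\hr^2\rho_{u_0}$, and all the remaining terms contribute $O_\tau(\eps^{1/4})$. The claim is proved.

\medskip

Along $\Sigma$ the matrix $M$ is a multiple of the identity, so Lemma \ref{lem:linear} gives no information there. For this reason we \textbf{solve the equation exactly in the core} $D:=\{r\leq\delta/2\}$. The function $b:=\delta-4r^2/\delta$ satisfies $0\leq b\leq\delta$ on $D$ and vanishes on $\partial D$. As $\eps\to0$, we have on $D$
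$$ Lb=(16+o(1))\delta^{-1},\qquad e^{u_0}\leq(8+o(1))\delta^{-2},\qquad|E_0|\leq C_1\delta^{-1}, $$
with $C_1$ independent of $\tau$ and $\eps$. Hence $u_0+C_1b$ is a supersolution of $Lu+s=e^u$ on $D$, and $u_0-C_1b$ is a subsolution. By the method of sub- and supersolutions, there is a smooth solution $u_0+z$ on $D$ with $|z|\leq C_1\delta$.

The function $z$ satisfies $Lz=e^{u_0}(e^z-1)-E_0$. Interior estimates on balls of radius comparable to $\delta$, together with \eqref{eq:error}, give $|\nabla^jz|\leq C\delta^{1-j}$ on $\{r\leq\delta/3\}$ for $j\leq3$. Put
$$ u:=u_0+\chi(3r/\delta)\,z,\qquad E:=Lu+s-e^u=\tr_\eta\rho_u-e^u . $$
Then $E$ vanishes outside $\{\delta/6\leq r\leq\tau\}$. The estimates \eqref{eq:error} and \eqref{eq:hessian} hold for $E$ and $\rho_u$, now with one derivative.

\medskip

Finally, we \textbf{absorb the error into the conformal class}. We work on $\{\delta/7\leq r\leq\tau\}$. Let $R$ be the $\eta$-self-adjoint endomorphism of $T^{1,0}X$ associated with $\hr^2\rho_u$, and let $R^\circ$ be its trace-free part. The eigenvalues of $M$ are $4$ and $4-8r^2/\hr^2$, and $r^2/\hr^2\geq1/50$. So $M$ stays in a compact set of matrices which are not multiples of the identity. By Lemma \ref{lem:linear} and \eqref{eq:hessian}, for small $\tau$,
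$$ |R^\circ|\geq C^{-1},\qquad|R|\leq C,\qquad|\nabla R|\leq C\hr^{-1}. $$
Put $A:=R^\circ/|R^\circ|$, and consider at each point the scalar equation
$$ \tr(e^{tA}R)-\tr R=-\hr^2E . $$
The left-hand side vanishes at $t=0$, and its $t$-derivative there is $|R^\circ|$. Its gradient for fixed $t\in[-1,1]$ is at most $C|t|\hr^{-1}$. The right-hand side is at most $C\hr$ in absolute value, and its gradient is at most $C$. So there is a unique small solution $t$. It is smooth, it vanishes wherever $E$ does, and
$$ |t|\leq C\hr,\qquad|\nabla t|\leq C . $$
Extend $tA$ by zero, and let $\omega$ be the metric whose endomorphism with respect to $\eta$ is $e^{-tA}$. Since $\tr A=0$, we have $\omega^n=\eta^n$. By construction,
$$ \tr_\omega\rho_u=\tr_\eta\rho_u-E=e^u\qquad\text{on }X . $$
The bounds on $\omega-\eta$ follow from those on $t$ and from $|\nabla A|\leq C\hr^{-1}$.

On $\{\tau/2<r<\tau\}$, the eigenvalues of $M$ tend to $\pm4$ as $\eps\to0$. So $\rho_u$ is indefinite there, by \eqref{eq:hessian} and Lemma \ref{lem:linear}. By \eqref{eq:inner}, the volume of $u$ is at least $C^{-1}\int_\Sigma\delta^{2-2n}$, which tends to infinity as $\eps\to0$.
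\end{proof}

\section{Solution of the Chern-Yamabe problem for generic conformal classes}\label{sec:generic}

\subsection{Non-degeneracy}
We never inverted the linearized operator at the solutions of Theorem \ref{thm:conc}. We now make it invertible by a further small change of the conformal class, which leaves the solution untouched.

\begin{prop}\label{prop:nondeg}
Let $u$ be a solution for $\omega$. Suppose that $\rho_u$ has both a positive and a negative eigenvalue on a non-empty open set $V$. Then there are smooth metrics $\omega'$, arbitrarily $\CC^1$-close to $\omega$, with the same volume form and equal to $\omega$ outside $V$, for which $u$ is a non-degenerate solution.
\end{prop}

\begin{proof}
We describe a metric $\omega'$ by its inverse $a$, so that $\tr_{\omega'}\beta=\langle a,\beta\rangle$ is linear in $a$. We normalize determinants by $\Omega$ and write $\rho:=\rho_u$. For $x\in V$, consider the affine hyperplane $P_x$ and its subset $Q_x$ given by
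$$ P_x:=\{a\;|\;\langle a,\rho(x)\rangle=e^{u(x)}\},\qquad Q_x:=\{a\in P_x\;|\;a>0,\ \det a=1\}. $$
Since $\rho(x)$ is not proportional to a metric, $P_x$ is transverse to $\{a>0,\ \det a=1\}$. So $Q_x$ is a hypersurface of $P_x$, of dimension $n^2-2>0$, depending smoothly on $x$. Since $\log\det$ has negative definite Hessian, $Q_x$ has definite second fundamental form in $P_x$. Hence any non-empty open subset of $Q_x$ affinely spans $P_x$.

Fix a $\CC^1$-open neighbourhood of $\omega^{-1}$. Let $\mathcal Q$ be the set of smooth $a$ in it which equal $\omega^{-1}$ outside a compact subset of $V$ and satisfy $a(x)\in Q_x$ on $V$. The function $u$ is a solution for every $a\in\mathcal Q$, with linearized operator
$$ \mathcal L_a\phi:=-2\langle a,\ddb\phi\rangle-e^u\phi . $$
Choose $a_0\in\mathcal Q$ minimizing $\dim\ker\mathcal L_a$. By upper semicontinuity, this dimension is constant on a neighbourhood $\mathcal Q_0$ of $a_0$ in $\mathcal Q$. Suppose, by contradiction, that it is positive.

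\medskip

We first show that \textbf{the kernel is constant along paths in $\mathcal Q_0$}. Along a smooth path $a_t$ in $\mathcal Q_0$, the kernels form a smooth vector bundle. A section $\phi_t$ of it satisfies
\begin{equation}\label{eq:kernel}
\mathcal L_{a_t}\dot\phi_t=2\langle\dot a_t,\ddb\phi_t\rangle .
\end{equation}
Fix $a\in\mathcal Q_0$, $\phi\in\ker\mathcal L_a$ and $0\neq\psi\in\ker\mathcal L_a^*$. By \eqref{eq:kernel}, $\int\psi\,\langle\dot a,\ddb\phi\rangle\,\Omega=0$ for every $\dot a$ with compact support in $V$ and with $\dot a(x)\in T_{a(x)}Q_x$. We may multiply $\dot a$ by an arbitrary function. Moreover, $\psi$ vanishes on no open set, by unique continuation \cite{aronszajn}. Hence $\langle\dot a,\ddb\phi\rangle=0$ pointwise. Thus the right-hand side of \eqref{eq:kernel} is always zero, so $\dot\phi_t\in\ker\mathcal L_{a_t}$ for every section. This means that the kernel does not depend on $t$.

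\medskip

Now take $0\neq\phi\in\ker\mathcal L_{a_0}$ and $x\in V$. Every point of $Q_x$ close to $a_0(x)$ is the value at $x$ of the endpoint of a path in $\mathcal Q_0$ issuing from $a_0$. So the linear function $a\mapsto\langle a,(2\ddb\phi+\phi\rho)(x)\rangle$ vanishes on an open subset of $Q_x$, hence on $P_x$. As $0\notin P_x$, it vanishes identically. Therefore
$$ -2\ddb\phi=\phi\,\rho\qquad\text{on }V . $$
Differentiating, we get $d\phi\wedge\rho=0$. The real $2$-form $\rho$ has rank at least $4$, so $d\phi=0$ on $V$. Then $\phi\rho=0$, that is, $\phi=0$ on $V$. This contradicts unique continuation.
\end{proof}

\subsection{Existence and multiplicity}
We can now prove the local form of the main result.

\begin{thm}\label{thm:local}
Let $\{\omega\}\in\CC^+_X$, and let $V\subset X$ be any non-empty open set. There are smooth Hermitian metrics $\omega_j$, with $\omega_j^n=\omega^n$ and $\omega_j=\omega$ outside $V$, such that
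$$ \|\omega_j-\omega\|_{\CC^0}\to0,\qquad\sup_j\|\omega_j-\omega\|_{\CC^1}<\infty , $$
and non-degenerate solutions $u_j$ for $\omega_j$ whose volumes tend to infinity.
\end{thm}

\begin{proof}
The statement is invariant under a conformal change of $\omega$, so we may assume that $\omega=\eta$. Take a ball in $V$ with holomorphic coordinates $(z_1,z')\in\C\times\C^{n-1}$. For small $t>0$, let
$$ \Sigma_t:=\{|z_1|=|z'|=t\}\cong\mathbb S^1\times\mathbb S^{2n-3}. $$
These submanifolds are pairwise disjoint and have trivial normal bundle. They have no complex tangent space, since $\partial|z_1|^2\wedge\partial|z'|^2\neq0$ along them. A union of sufficiently many $\Sigma_t$, with $t$ in a fixed compact interval, has area larger than $\Gamma_X(\{\eta\})/4\pi n$. If we shrink this union by homotheties, its area tends continuously to zero. So, for a suitable ratio, it satisfies \eqref{eq:sigma}. Now apply Theorem \ref{thm:conc} with $\tau\to0$, followed by Proposition \ref{prop:nondeg}.
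\end{proof}

\begin{thm}\label{thm:generic}
Let $X$ be any compact connected complex manifold of dimension $n\geq2$.
\begin{enumerate}
\item The Chern-Yamabe conjecture holds on a subset of $\CC^H_X$ which is $\CC^0$-open, and $\CC^{0,\alpha}$-dense for every $\alpha\in(0,1)$.
\item For every $k\geq1$, the set $\ChYa(X,\{\omega\})$ has at least $k$ points for all $\{\omega\}$ in a $\CC^0$-open subset of $\CC^+_X$ which is $\CC^{0,\alpha}$-dense in $\CC^+_X$ for every $\alpha\in(0,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal U_k\subset\CC^+_X$ be the set of classes having $k$ non-degenerate solutions with pairwise different volumes. It is $\CC^0$-open by Lemma \ref{lem:stable}. By interpolation, the sequence in Theorem \ref{thm:local} converges in $\CC^{0,\alpha}$ for all $\alpha<1$. So $\mathcal U_1$ is dense in $\CC^+_X$.

If the initial class lies in $\mathcal U_k$, then its $k$ solutions persist along that sequence, with bounded volumes. So $\{\omega_j\}\in\mathcal U_{k+1}$ for large $j$. By induction, we get (2).

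For (1), suppose first that $\Ric(\Omega)=0$ for some volume form $\Omega$. Then every class contains a metric with $S^{Ch}=0$, and we are done. Otherwise, let $\mathcal U$ be the union of $\mathcal U_1$ and of the set of classes of negative degree. The conjecture holds on $\mathcal U$ by Theorem \ref{thm:acs}. A class of negative degree has a representative with $\tr_\omega\Ric(\omega^n)<0$. This inequality is $\CC^0$-open among metrics with the same volume form, so $\mathcal U$ is $\CC^0$-open.

It remains to approximate a class of degree zero. Choose in it $\omega$ with $S^{Ch}(\omega)=0$. The endomorphism $R$ associated with $\Ric(\omega^n)$ is trace-free and not identically zero. Let $\omega_t$ be the metric with endomorphism $e^{tR}$ with respect to $\omega$. Then $\omega_t^n=\omega^n$, and
\begin{equation}\label{eq:path}
S^{Ch}(\omega_t)=\tr\big((e^{-tR}-I)R\big).
\end{equation}
For $t>0$ this function is non-positive and not identically zero. Hence $\{\omega_t\}$ has negative degree.
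\end{proof}

Recall that $K_X$ is pseudo-effective if and only if every conformal class has non-positive degree. This is a consequence of Lamari's duality lemma \cite{lamari}, see \cite{yang}. Together with Theorems \ref{thm:acs} and \ref{thm:generic}, it gives the following.

\begin{cor}\label{cor:psef}
The following are equivalent: the canonical bundle $K_X$ is pseudo-effective; $\ChYa(X,\{\omega\})$ is a point for every class; the cardinality of $\ChYa(X,\{\omega\})$ has a finite bound independent of the class.
\end{cor}

\section{Failure of density in the Lipschitz topology}\label{sec:sharp}

The results of this section rest on the following estimates, whose proof is given in Appendix \ref{app:local}. We write $u_\pm:=\max(\pm u,0)$.

\begin{prop}\label{prop:estimates}
Let $N\geq3$, and let $u$ be a smooth solution of $-a^{ij}\partial_i\partial_ju+f=e^u$ on the ball $B_2\subset\R^N$. Suppose that
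$$ \Lambda^{-1}I\leq a\leq\Lambda I,\qquad|\nabla a|+|f|\leq\Lambda,\qquad\int_{B_2}e^u\leq\Lambda , $$
and that $E:=1+\int_{B_2}|\nabla u|^2$ is finite. There is $C=C(N,\Lambda)$ such that:
\begin{enumerate}
\item $\int_{B_1}u_+e^u\leq CE\int_{B_2}e^u$;
\item if $\sup_{B_1}u>C$, then the mean of $u$ on $B_2$ is at least $-CE$.
\end{enumerate}
\end{prop}

We also use that \emph{the normalized invariant measure depends continuously on the metric}, from the $\CC^1$ topology to the uniform topology on densities. Indeed, its density $m$ solves an equation $\operatorname{div}(A\nabla m+mb)=0$, in which $A$ and $b$ involve at most one derivative of the metric. The Harnack and H\"older estimates \cite[Chapter 8]{gt} give compactness, and the limit is identified by uniqueness.

\subsection{An open set of classes without solutions}

\begin{thm}\label{thm:sharp}
Let $n\geq3$, and let $Z$ be a compact complex curve of genus at least $2$. On $X=\CP^{n-1}\times Z$ there is a non-empty $\CC^1$-open set of conformal classes containing no metric of constant Chern scalar curvature.
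\end{thm}

\begin{proof}
We begin with the \textbf{construction of the classes}. Let $Y:=\CP^{n-1}$ and $d:=2n-2\geq4$. Choose $\omega_Z$ with $\Ric(\omega_Z)=-\omega_Z$, and a K\"ahler metric $\omega_Y$ which is flat near a point. Put $S_Y:=S^{Ch}(\omega_Y)$. After scaling $\omega_Y$, we may assume that $Y$ contains a Euclidean ball $\{|y|<3\}\subset\R^d$, and that $\int_YS_Y\,d\mu_{\omega_Y}$ is as large as we like. Let $\mu_0$ be the measure of the product metric. By $\{|y|\geq r\}$ we mean the complement of $\{|y|<r\}\times Z$ in $X$.

Let $\chi_0:=\chi(|y|/2)$. For $\eps,\gamma\in(0,1]$, set
$$ h:=-\frac d2\,\chi_0\log(\eps^2+|y|^2),\qquad\psi:=\frac{nd}2\,\chi_0\,\frac{d\eps^2+(d-2)|y|^2}{(\eps^2+|y|^2)^2}+c\,(1-\chi_0), $$
where the constant $c$ is determined by $\frac2n\int_X(S_Y-\psi)\,d\mu_0=\gamma$. The first summand of $\psi$ has bounded integral. So, by the choice of scale, $c$ stays in a compact subset of $(0,\infty)$. Define
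$$ \omega_\eps:=\omega_Y+\psi^{-1}\omega_Z,\qquad K:=\psi^{1/n}e^h . $$

Let $\omega'$ be a metric with the same volume form as $\omega_\eps$. The metric $Ke^v\omega'$ has volume form $e^{n(h+v)}(\omega_Y+\omega_Z)^n$. So it has Chern scalar curvature $n/2$ if and only if
\begin{equation}\label{eq:v}
L'v+s'=Ke^v,
\end{equation}
where $L':=\Delta^{Ch}_{\omega'}$ and $s':=\tr_{\omega'}\big(\tfrac2n(\Ric(\omega_Y^{n-1})-\omega_Z)-2\ddb h\big)$. For $\omega'=\omega_\eps$, these are
$$ L=\Delta_Y+\psi\Delta_Z,\qquad s=\tfrac2n(S_Y-\psi)+\Delta_Yh , $$
with non-negative Laplacians. The operator $L$ is symmetric for $\mu_0$, and $\int s\,d\mu_0=\gamma$. The following facts are checked directly, and the bounds are uniform in $\eps$ and $\gamma$.
\begin{itemize}
\item We have $\psi\geq C^{-1}$ and $|s|\leq C$ on $X$, and $s=0$ for $|y|\leq1$.
\item For each $r>0$, the functions $\log\psi$ and $\log K$ are bounded in $\CC^2(\{|y|\geq r\})$.
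\item For $|y|\leq1$ we have $|y\cdot\nabla\log K|\leq C$ and, with $t:=|y|^2/(\eps^2+|y|^2)$,
$$ y\cdot\nabla\log\psi=\frac{2(d-2)t}{d-2t}-4t\in[-3,0]. $$
\item We have $\int K\,d\mu_0\to\infty$ as $\eps\to0$.
\end{itemize}

We claim that, if $\gamma$ is small and then $\eps$ is small, a $\CC^1$-neighbourhood of $\{\omega_\eps\}$ has the required property. Suppose not. Then, for a sequence $\eps\to0$, there are metrics $\omega'$, as $\CC^1$-close to $\omega_\eps$ as we wish, whose classes contain a metric of constant Chern scalar curvature. We choose them so close that:
\begin{itemize}
\item $|s'-s|\leq\eps$, and the coefficients of $L'-L$ have $\CC^1$ norm at most $\eps$ in a fixed atlas;
\item the invariant measure $\nu$ of $\omega'$ satisfies $\frac12\mu_0\leq\nu\leq2\mu_0$ and $\frac\gamma2\leq\int s'\,d\nu\leq2\gamma$.
\end{itemize}
The degree is then positive, so \eqref{eq:v} has a solution $v$. Put
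$$ \m:=Ke^v\mu_0,\qquad\E:=\int_X\big(|\nabla_Yv|^2+\psi|\nabla_Zv|^2\big)\,d\mu_0 . $$
Integrating \eqref{eq:v} against $\nu$, we get $\gamma/4\leq\m(X)\leq4\gamma$. We will show that $\m(X)\to0$. Below, $C$ does not depend on $\gamma$, $\eps$ or $\omega'$. Since $\psi\geq C^{-1}$, we can use the Sobolev and Poincar\'e inequalities of the product metric.

\medskip

We first prove some \textbf{weak bounds}. Let $-T$ be a median of $v$ for $\mu_0$, and let $\tilde v:=v+T$. Apply \eqref{eq:chain} to $\tilde v$ with the bounded function $\Phi(t)=\int_0^t(1+|t'|)^{-1-1/n}dt'$. It shows that $\operatorname{sgn}(\tilde v)\big((1+|\tilde v|)^{(n-1)/2n}-1\big)$ has bounded Dirichlet integral. This function has median zero, so it is bounded in $L^{2n/(n-1)}$. Hence $\tilde v$ is bounded in $L^1$.

With $\Phi(t)=-t_-^p$ and $p\geq1$, \eqref{eq:chain} gives $p\int\tilde v_-^{p-1}|\nabla\tilde v_-|^2d\mu_0\leq C\int\tilde v_-^p\,d\mu_0$. Moser iteration then bounds $\tilde v_-$. Thus
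\begin{equation}\label{eq:weak}
\|\tilde v\|_{L^1}\leq C,\qquad\tilde v\geq-C .
\end{equation}
In particular $4\gamma\geq e^{-T-C}\int K\,d\mu_0$, so $T\to\infty$ as $\eps\to0$.

\medskip

Next, a \textbf{Pohozaev identity} controls the energy near $\{y=0\}$. Let $\E_1$ be the part of $\E$ coming from $\{|y|\geq1/2\}$. Let $W:=\chi(|y|)\,y\cdot\partial_y$. Integration by parts turns $\int Lv\,Wv\,d\mu_0$ into the integral of a quadratic form in $\nabla v$. For $|y|\leq1/2$, this form is
$$ -\tfrac{d-2}2|\nabla_Yv|^2-\tfrac12\big(d+y\cdot\nabla\log\psi\big)\psi|\nabla_Zv|^2\leq-\tfrac12\big(|\nabla_Yv|^2+\psi|\nabla_Zv|^2\big). $$
The remaining region contributes at most $C\E_1$. On the other hand,
$$ \Big|\int Wv\,d\m\Big|=\Big|\int(\operatorname{div}W+W\log K)\,d\m\Big|\leq C . $$
The terms $\int s'\,Wv\,d\mu_0$ and $\int(L'-L)v\,Wv\,d\mu_0$ are bounded by $C\eps(1+\E)$. For the second one, integrate by parts twice; only first derivatives of the coefficients appear. Therefore $\E\leq C\E_1+C$.

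Now test \eqref{eq:v} with $(1-\chi(2|y|))^2\tilde v$. On the support of this function, $L'$ is uniformly elliptic with uniformly Lipschitz coefficients. We get
$$ \E_1\leq C\int_{\{|y|\geq1/4\}}\tilde v_+\,d\m+C\|\tilde v\|_{L^2}^2+C . $$
By \eqref{eq:weak} and interpolation, $\|\tilde v\|^2_{L^2}\leq\kappa\,\E+C_\kappa$ for any $\kappa>0$. Hence
\begin{equation}\label{eq:energy}
\E\leq C\int_{\{|y|\geq1/4\}}\tilde v_+\,d\m+C .
\end{equation}

\medskip

We deduce that \textbf{the energy is bounded}. Cover $\{|y|\geq1/4\}$ by finitely many holomorphic coordinate balls whose doubles lie in $\{|y|\geq1/8\}$. On each of them, $u:=v+\log K$ satisfies the assumptions of Proposition \ref{prop:estimates} with a uniform $\Lambda$. Since $\tilde v_+\leq u_++T+C$, part (1) bounds the integral in \eqref{eq:energy} by $C\gamma(\E+T+1)$. So, for small $\gamma$,
$$ \E\leq C\gamma T+C . $$
By \eqref{eq:weak}, the mean of $u$ on each double ball is at most $-T+C$. If $u$ exceeded the constant of part (2) somewhere on $\{|y|\geq1/4\}$, we would get
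$$ T\leq C(\E+1)\leq C\gamma T+C . $$
We fix $\gamma$ so small that this is incompatible with $T\to\infty$. Then, for small $\eps$, we have $\m\leq C\mu_0$ on $\{|y|\geq1/4\}$. Now \eqref{eq:weak} and \eqref{eq:energy} give $\E\leq C$.

\medskip

Finally, we show that \textbf{the mass tends to zero}. By \eqref{eq:chain} with $\Phi(t)=t_+$, we have $\int\tilde v_+\,d\m\leq C$. Fix $r\in(0,1/2)$ and $A>0$. Considering separately the sets $\{\tilde v\geq A\}$ and $\{\tilde v<A\}$, we find
$$ \m(\{|y|\geq r\})\leq C/A+C_r\,e^{A-T}. $$
Testing \eqref{eq:v} with $\chi(|y|/2r)$ and using $\E\leq C$, we find
$$ \m(\{|y|<r\})\leq Cr^{(d-2)/2}+C\eps . $$
Let $\eps\to0$, then $A\to\infty$, and then $r\to0$. This contradicts $\m(X)\geq\gamma/4$.
\end{proof}

\subsection{Uniqueness near degree zero}

\begin{prop}\label{prop:unique}
Let $n\geq2$. Every class of degree zero has a $\CC^1$-neighbourhood in which each class contains at most one metric of constant Chern scalar curvature, up to scaling.
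\end{prop}

\begin{proof}
Choose $\omega$ in the class with $S^{Ch}(\omega)=0$. Let $\omega'\to\omega$ in $\CC^1$, with the same volume form. By Theorem \ref{thm:acs}, we may assume that $\{\omega'\}$ has positive degree. The function $s'=\frac2n\tr_{\omega'}\Ric(\omega^n)$ tends to $0$ uniformly, and the normalized invariant measures $\nu$ converge.

Let $u$ be any solution for $\omega'$, with median $-T$, and let $\E:=\int|du|^2d\nu$. Then $\int e^ud\nu=\int s'd\nu\to0$, so $T\to\infty$. By \eqref{eq:chain} and the Poincar\'e inequality,
$$ \E\leq C\int(u+T)_+e^u\,d\nu+C . $$
Proposition \ref{prop:estimates}(1) gives $\E=o(T)$, and then part (2) gives $u\leq C$. So $\Delta^{Ch}_{\omega'}u$ is bounded, and hence so is the oscillation of $u$. Therefore $e^u\to0$ uniformly.

The difference $w$ of two solutions thus satisfies $\Delta^{Ch}_{\omega'}w=cw$, where $c>0$ and $\sup c\to0$. In particular $\int cw\,d\nu=0$. If $\bar w$ is the mean of $w$, we get
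$$ \int|dw|^2d\nu=\int cw^2d\nu\leq\int c\,(w-\bar w)^2d\nu\leq o(1)\int|dw|^2d\nu . $$
So $w$ is eventually constant, and therefore zero.
\end{proof}

For $n\geq2$, the manifold $\CP^{n-1}\times Z$ has product classes of degree zero. By \eqref{eq:path} with $t<0$, they are smooth limits of classes of positive degree. Hence Theorem \ref{thm:generic}(2), with $k=2$, fails for the $\CC^1$ topology in every dimension.

\appendix

\section{Local estimates for the Liouville equation}\label{app:local}

We prove Proposition \ref{prop:estimates}. Constants depend only on $N$ and $\Lambda$. Let $u_{x,r}$ be the mean of $u$ on $B_r(x)$, and put
$$ D(x,r):=r^{2-N}\int_{B_r(x)}|\nabla u|^2,\qquad\theta(x,r):=r^{2-N}\int_{B_r(x)}e^u . $$

\begin{lem}\label{lem:mono}
There is $R_0\in(0,1/10)$ such that the following hold for $x\in B_1$ and $0<r\leq R\leq R_0$, with $E_R:=1+D(x,R)$:
\begin{enumerate}
\item[(a)] $D(x,r)\leq C\big(E_R+\log(R/r)\big)$;
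\item[(b)] both $D(x,r)$ and $u_{x,r}-u_{x,R}$ are at most $C\big(E_R+\int_r^R\theta(x,t)\frac{dt}t\big)$;
\item[(c)] if $u(x)\geq-2\log R$, then $u_{x,R}\geq-2\log R-CE_R$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a centre in $B_{3/2}$, take affine coordinates $z$ in which it is the origin and $a(0)=I$. They distort balls by a bounded factor $\lambda\geq1$. By the Poincar\'e and trace inequalities, means over comparable balls or spheres differ by at most $C\sqrt D$, with $D$ computed on a comparable ball containing them. So it suffices to prove (a) and (b) in the new coordinates, and with spherical means. Indeed, we then apply them to the radii $\lambda r$ and $R/\lambda$, the statements being trivial if $r$ is comparable to $R$.

Let $\bar u(r)$ be the mean of $u$ on $\partial B_r$, let $\varsigma:=|\mathbb S^{N-1}|$, and put
$$ p:=-r\bar u',\qquad q:=r^{3-N}\int_{\partial B_r}|\nabla u|^2=rD'+(N-2)D . $$
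Integrate the equation over $B_r$, first as it stands and then after multiplying by $z\cdot\nabla u$. Since $|a-I|\leq C|z|$ and $|\nabla a|\leq C$, integration by parts gives
\begin{align}
\theta&=\varsigma p+O\big(r(1+q+D)\big),\label{eq:flux}\\
r\big(\tfrac12D-\theta\big)'&=r^{3-N}\int_{\partial B_r}(\partial_ru)^2-2\theta+O\big(r(1+q+D)\big).\label{eq:poho}
\end{align}
Here $O$ has its usual meaning. By the Cauchy-Schwarz inequality, the first term on the right of \eqref{eq:poho} is at least $\varsigma p^2$. Set
$$ J:=\int_0^R(1+q+D)\,dr=RE_R+(N-2)\int_0^RD\,dr . $$
Integrating \eqref{eq:poho} and using \eqref{eq:flux}, we obtain
\begin{equation}\label{eq:mono}
\tfrac12D(r)+\varsigma\int_r^R(p^2-2p)\frac{dt}t\leq\theta(r)+\tfrac12D(R)+CJ .
\end{equation}
Use $p^2-2p\geq-1$ and integrate over $r\in(0,R)$. By \eqref{eq:flux} and $\varsigma p^2\leq q$, we have $\int_0^R\theta\,dr\leq C\sqrt{RJ}+CRJ$. So $J\leq CRE_R+C\sqrt{RJ}+CRJ$. If $R_0$ is small, this yields $J\leq CE_R$.

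Testing the equation with a cut-off function gives $\theta(r)\leq C(1+\sqrt{D(2r)})$. Hence, for $r\leq R/2$, \eqref{eq:mono} implies
$$ D(r)\leq\tfrac12D(2r)+C\big(E_R+\log(R/r)\big). $$
Iteration proves (a).

By \eqref{eq:flux},
\begin{equation}\label{eq:mean}
\varsigma\big(\bar u(r)-\bar u(R)\big)=\varsigma\int_r^Rp\,\frac{dt}t=\int_r^R\theta\,\frac{dt}t+O(E_R).
\end{equation}
Now (b) follows from \eqref{eq:mean} and \eqref{eq:mono}, because $p^2\geq0$ and $\theta(r)\leq C\int_r^{2r}\theta\,\frac{dt}t$.

For (c), we use instead $p^2-2p\geq2p-4$ in \eqref{eq:mono}, and get
\begin{equation}\label{eq:depth}
\bar u(R)+2\log R\geq\bar u(r)+2\log r-C\theta(r)-CE_R .
\end{equation}
In the original coordinates, let $x'$ maximize $(R/4-|x'-x|)\,e^{u(x')/2}$ on $B_{R/4}(x)$. The maximum is at least $1/4$. So $l:=e^{-u(x')/2}$ satisfies $l\leq R$, and $e^u\leq4l^{-2}$ on $B_{l/8}(x')$. Take affine coordinates centred at $x'$ as above, and let $c:=1/(8\lambda)$. We apply \eqref{eq:mean} and \eqref{eq:depth} with outer radius $cR$; the corresponding energy is at most $CE_R$. For $t\leq cl$ we have $\theta(t)\leq C(t/l)^2$. Subtracting \eqref{eq:mean} at $r=cl$ from its limit as $r\to0$, we obtain
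$$ \bar u(cl)\geq u(x')-CE_R=-2\log l-CE_R . $$
Then \eqref{eq:depth}, with $r=cl$, gives $\bar u(cR)\geq-2\log R-CE_R$. Since $|\bar u(cR)-u_{x,R}|\leq C\sqrt{E_R}$, this proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimates}]
Part (2) is Lemma \ref{lem:mono}(c) with $R=R_0$, together with the Poincar\'e inequality.

For part (1), let $A\geq1$ and $\kappa>0$ be constants to be chosen. Put
$$ r_*:=R_0e^{-AE},\qquad\mathcal B:=\{x\in B_1\;|\;u(x)\geq-2\log r_*\}. $$
We claim that each $x\in\mathcal B$ has a radius $r_x\in[r_*,R_0]$ with $\theta(x,r_x)\geq\kappa$. Suppose not. By Jensen's inequality, $u_{x,R_0}\leq C$. So (b) bounds both $D(x,r_*)$ and $u_{x,r_*}$ by $C(1+\kappa A)E$. Applying (c) at the radius $r_*$, we get
$$ 2AE\leq-2\log r_*\leq C_1(1+\kappa A)E , $$
with $C_1\geq1$ independent of $A$ and $\kappa$. This is false for $\kappa:=1/C_1$ and $A:=2C_1$, which proves the claim.

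By Vitali's lemma, there are disjoint balls $B_{r_i}(x_i)$ of this kind such that the balls $B_{5r_i}(x_i)$ cover $\mathcal B$. Then
$$ \sum_ir_i^{N-2}\leq\kappa^{-1}\int_{B_2}e^u . $$
Since $r_i\geq r_*$, Jensen's inequality gives $k_i:=u_{x_i,5r_i}\leq CE$. Also $D(x_i,10r_i)\leq CE$, by (a) if $10r_i\leq R_0$ and trivially otherwise. Testing the equation with $\chi(|x-x_i|/10r_i)^2(u-k_i)_+$ and using the Poincar\'e inequality, we find
$$ \int_{B_{5r_i}(x_i)}(u-k_i)_+e^u\leq CE\,r_i^{N-2}. $$
On $B_{5r_i}(x_i)$ we have $u_+\leq CE+(u-k_i)_+$, and on $B_1\setminus\mathcal B$ we have $u_+\leq CE$. Summing over $i$ gives (1).
\end{proof}

\end{document}
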